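# A short proof of the differentiability of $p$-energy forms, with applications to harmonic functions and $p$-walk dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajino and Shimizu proved that a $p$-energy form satisfying $p$-Clarkson's inequality is Fréchet differentiable, with a strictly monotone and locally Hölder continuous derivative. We prove their theorem in about a page, with the optimal Hölder exponent, using only the Hahn–Banach theorem and one inequality at a midpoint. We also shorten the proofs of two of their applications: the sharp Hölder estimate for harmonic functions, and the inequality $d_{\mathrm w,p}>p$ for Sierpiński carpets and gaskets. Our proof of the latter requires no energy form on the fractal.

## 1 Introduction

Analogues of $\int|\nabla u|^p\,dx$ were constructed on Sierpiński gaskets by Herman, Peirone and Strichartz [HPS04], and on wider classes of fractals in [CGQ22, Kig23, Shi24, MS23]. These energies are limits of discrete ones and have no explicit integrand, so their differentiability is not apparent. Strichartz and Wong [SW04] therefore worked with subderivatives. Kajino and Shimizu [KS] discovered that $p$-Clarkson's inequality suffices for differentiability, and built a nonlinear potential theory on this fact. The purpose of this note is to simplify the proof of that theorem, the main result of [KS].

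Let $p\in(1,\infty)$. A *$p$-energy form* is a functional $\mathcal E\colon\mathcal F\to[0,\infty)$ on a real vector space $\mathcal F$ such that $\|f\|:=\mathcal E(f)^{1/p}$ is a seminorm. (In [KS], $\mathcal F$ consists of measurable functions, which plays no role in Theorem 1.1.) Set
$$q:=\frac p{p-1},\qquad r:=p\wedge q,\qquad s:=p\vee q .$$
The form satisfies *$p$-Clarkson's inequality* if for all $f,g\in\mathcal F$,
$$
\mathcal E(f+g)+\mathcal E(f-g)\ \begin{cases}\ge 2(\|f\|^q+\|g\|^q)^{p-1}&\text{if }p\le2,\\ \le 2(\|f\|^q+\|g\|^q)^{p-1}&\text{if }p>2.\end{cases}\tag*{(Cla)$_p$}
$$

**Theorem 1.1** (cf. [KS, Theorem 1.3]). *Assume* (Cla)$_p$. *Then for all $f,g\in\mathcal F$ the function $t\mapsto\mathcal E(f+tg)$ is differentiable on $\mathbb R$, and $\mathcal E(f;g):=\frac1p\frac d{dt}\mathcal E(f+tg)|_{t=0}$ satisfies*
$$0\le\mathcal E(f+g)-\mathcal E(f)-p\,\mathcal E(f;g)\le 2p\,(\|f\|+\|g\|)^{p-r}\|g\|^r.\tag{1.1}$$
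*In particular, $\mathcal E$ is Fréchet differentiable on $\mathcal F/\mathcal E^{-1}(0)$, and for every $c\in(0,\infty)$,*
$$\lim_{\delta\downarrow0}\ \sup_{\mathcal E(f)\le c/(p-2)^+,\ \mathcal E(g)\le1}\left|\frac{\mathcal E(f+\delta g)-\mathcal E(f)}\delta-p\,\mathcal E(f;g)\right|=0.\tag{1.2}$$
*Moreover, the following hold for all $f,f_1,f_2,g\in\mathcal F$ and $a\in\mathbb R$.*

- (a) *$\mathcal E(f;f)=\mathcal E(f)$ and $\mathcal E(af;g)=\operatorname{sgn}(a)|a|^{p-1}\mathcal E(f;g)$.*
- (b) *$\mathcal E(f;\cdot)$ is linear.*
- (c) *If $\mathcal E(h)=0$, then $\mathcal E(f;h)=0$ and $\mathcal E(f+h;g)=\mathcal E(f;g)$.*
- (d) *$t\mapsto\mathcal E(f+tg;g)$ is strictly increasing if and only if $\mathcal E(g)>0$.*
- (e) *$|\mathcal E(f;g)|\le\|f\|^{p-1}\|g\|$.*
- (f) *For every $\alpha$ with $0<\alpha\le r-1=(p-1)\wedge\frac1{p-1}$,*
$$|\mathcal E(f_1;g)-\mathcal E(f_2;g)|\le 8\cdot3^{p-r}\,(\|f_1\|\vee\|f_2\|)^{p-1-\alpha}\,\|f_1-f_2\|^{\alpha}\,\|g\|.$$

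The choice $\alpha=\frac1p\wedge\frac{p-1}p$ gives the statement in [KS]. The endpoint $\alpha=r-1$ is optimal (Remark 2.2).

In [KS], the derivative is obtained from one-sided limits, and its linearity, boundedness and strict monotonicity are then proved separately. Most of the effort goes into (f). That proof passes to $\mathcal E^{1/p}$ by a second-order expansion, normalizes, applies an argument of Šmulian [Smu40], and distinguishes cases to choose a parameter. A note added in proof [KS, Remark 3.8] observes that the exponent $r-1$ follows from the inequalities of Xu and Roach [XR91]. Sprung [Spr19] gave a simpler proof of the Xu–Roach inequalities, based on moduli of smoothness and convexity, a chain rule for them, and convex conjugation. For Korevaar–Schoen forms, explicit integral approximations give stronger results [Shi26], but such approximations are not available under (Cla)$_p$ alone.

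We begin instead with a supporting functional $\ell_f$ at each $f$, which is linear and bounded by construction. The key observation is that $p(\ell_{f+h}-\ell_{f-h})$ is a subgradient, at $h$, of the second difference of $\mathcal E$ centered at $f$. Testing this one inequality in two ways gives (d) and (f). No moduli, duality theory or uniform convexity theorem is needed, and the ranges $p\le2$ and $p>2$ are treated together after the first lemma.

The ingredients are classical. The use of second differences to control supporting functionals goes back to [Smu40] and is standard in convex analysis [Zal02, Section 3.5]. Bounding them by (Cla)$_p$ is the idea of [KS]. Our contribution is the short arrangement.

The version for energy measures is a direct consequence.

**Theorem 1.2** (cf. [KS, Theorem 1.4]). *Let $\{\Gamma\langle f\rangle\}_{f\in\mathcal F}$ be measures on a measurable space $(X,\mathcal B_0)$ with $\Gamma\langle f\rangle(X)\le\mathcal E(f)$. Assume that $\Gamma\langle\cdot\rangle(A)$ is a $p$-energy form satisfying* (Cla)$_p$ *for each $A\in\mathcal B_0$. Then Theorem 1.1 applies to each $\Gamma\langle\cdot\rangle(A)$. The convergence in (1.2) for these forms is uniform over $A\in\mathcal B_0$, $\mathcal E(f)\le c/(p-2)^+$ and $\mathcal E(g)\le1$. The set function $\Gamma\langle f;g\rangle(A):=\frac1p\frac d{dt}\Gamma\langle f+tg\rangle(A)|_{t=0}$ is a signed measure, and for measurable $\varphi,\psi\colon X\to[0,\infty]$,*
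$$\int_X\varphi\psi\,d|\Gamma\langle f;g\rangle|\le\Big(\int_X\varphi^q\,d\Gamma\langle f\rangle\Big)^{1/q}\Big(\int_X\psi^p\,d\Gamma\langle g\rangle\Big)^{1/p}.\tag{1.3}$$

We also revisit two applications in [KS]. The first is the sharp Hölder estimate for harmonic functions of a $p$-resistance form, with the triangle inequality for the $p$-resistance metric (Theorem 3.1). Here a truncation replaces the theory of traces. Puchert and Schmidt [PS25] have given another proof of the triangle inequality, by convex duality.

The second application is the following; the definitions are recalled in Section 4.

**Theorem 1.3** (cf. [KS, Section 9]). *For every generalized Sierpiński carpet, and for the $D$-dimensional level-$l$ Sierpiński gasket with any $D,l\ge2$, we have $d_{\mathrm w,p}>p$ for all $p\in(0,\infty)$.*

The proof in [KS] follows Kajino's argument for $p=2$ [Kaj23] and extends the planar result of [Shi24]. It needs conductive homogeneity and a symmetric self-similar $p$-resistance form, and it treats carpets and gaskets separately. We treat both at once, using only smooth functions on $\mathbb R^D$.

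Section 2 proves Theorems 1.1 and 1.2. Sections 3 and 4 contain the two applications and are independent of each other. No result of [KS] is used in any proof.

**Notation.** We write $a\vee b$ and $a\wedge b$ for the maximum and minimum, $a^+:=a\vee0$, and $\operatorname{osc}_Au:=\sup_Au-\inf_Au$. By convention, $c/0=\infty$ for $c>0$ and $0^0=1$.

## 2 Differentiability of $p$-energy forms

Throughout Subsections 2.1 and 2.2, $(\mathcal E,\mathcal F)$ is a $p$-energy form satisfying (Cla)$_p$, and
$$\Delta(f,g):=\mathcal E(f+g)+\mathcal E(f-g)-2\mathcal E(f).$$

### 2.1 $p$-Clarkson's inequality and second differences

The following lemma is a unified form of estimates in [KS, Remark 3.3 and Proposition 3.6].

**Lemma 2.1.** *Put $A(f,g):=\big(\frac12\mathcal E(f+g)+\frac12\mathcal E(f-g)\big)^{1/p}$. Then*
$$(\|f\|^s+\|g\|^s)^{1/s}\le A(f,g)\le(\|f\|^r+\|g\|^r)^{1/r}.\tag{2.1}$$
*Consequently, $\Delta(f,g)>0$ whenever $\|g\|>0$, and*
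$$0\le\Delta(f,g)\le2p\,(\|f\|+\|g\|)^{p-r}\|g\|^r.\tag{2.2}$$

*Proof.* One of the exponents $r,s$ is $q$, and the corresponding half of (2.1) is (Cla)$_p$. For the other half, apply (Cla)$_p$ to $f+g$ and $f-g$, and compare the power means of orders $q$ and $p$. For $p\le2$ this gives
$$2^{1/q}(\|f\|^p+\|g\|^p)^{1/p}=A(f+g,f-g)\ge(\|f+g\|^q+\|f-g\|^q)^{1/q}\ge2^{1/q}A(f,g),$$
and for $p>2$ both inequalities are reversed. This proves (2.1).

Since $\Delta(f,g)=2(A(f,g)^p-\|f\|^p)$, the lower bounds on $\Delta$ follow from the left half of (2.1). The upper bound follows from the right half and the inequality $(x+y)^\gamma-x^\gamma\le\gamma(x+y)^{\gamma-1}y$, with $\gamma=p/r\in[1,p]$, $x=\|f\|^r$ and $y=\|g\|^r$. ∎

### 2.2 Proof of Theorem 1.1

By the triangle inequality, $\mathcal E$ is constant on the cosets of $\mathcal E^{-1}(0)$. Hence (c) holds as soon as the derivative exists, and we may pass to the quotient and assume that $\|\cdot\|$ is a norm.

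**Step 1: the derivative.** By the Hahn–Banach theorem, for each $f$ there is a linear functional $\ell_f$ with
$$\ell_f(f)=\mathcal E(f),\qquad|\ell_f(g)|\le\|f\|^{p-1}\|g\|\quad(g\in\mathcal F).$$
Young's inequality gives $p\,\ell_f(f+g)\le(p-1)\mathcal E(f)+\mathcal E(f+g)$, that is,
$$p\,\ell_f(g)\le\mathcal E(f+g)-\mathcal E(f).\tag{2.3}$$
Using (2.3) for $g$ and for $-g$, we get
$$0\le\mathcal E(f+g)-\mathcal E(f)-p\,\ell_f(g)\le\Delta(f,g).$$
Replace $g$ by $tg$ and apply (2.2). As $r>1$, the derivative at $t=0$ exists and $\mathcal E(f;g)=\ell_f(g)$. Translating $f$ gives differentiability at every $t$.

This proves (1.1), (b), (e) and the first half of (a). The second half of (a) follows by differentiating $\mathcal E(af+tg)=|a|^p\mathcal E(f+a^{-1}tg)$ for $a\ne0$, and from $\ell_0=0$. By (1.1), the expression under the supremum in (1.2) is at most $2p(\|f\|+\delta)^{p-r}\delta^{r-1}$. Since $p-r=0$ when $p\le2$, (1.2) follows.

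**Step 2: the midpoint inequality.** Add (2.3) for the pairs $(f+h,g)$ and $(f-h,-g)$. The result is
$$p\,(\ell_{f+h}-\ell_{f-h})(g)\le\Delta(f,h+g)-\Delta(f,h)\qquad(f,g,h\in\mathcal F).\tag{2.4}$$
Given $f_1\ne f_2$, we use (2.4) with $f=\frac12(f_1+f_2)$ and $h=\frac12(f_1-f_2)$.

Taking $g=-h$ gives
$$p\,(\ell_{f_1}-\ell_{f_2})(h)\ge\Delta(f,h)>0.\tag{2.5}$$
Applied to two points of a line, this proves the "if" part of (d). The "only if" part is trivial.

Next take any $g$ with $\|g\|=\|h\|$, and put $M=\|f_1\|\vee\|f_2\|$ and $d=\|f_1-f_2\|$. Then $\|f\|\le M$ and $\|h+g\|\le d=2\|g\|\le2M$. Hence (2.4) and (2.2) give
$$(\ell_{f_1}-\ell_{f_2})(g)\le2(3M)^{p-r}d^{\,r}=4(3M)^{p-r}d^{\,r-1}\|g\|.$$
By linearity, the last expression bounds $|(\ell_{f_1}-\ell_{f_2})(g)|$ for every $g\in\mathcal F$. Finally, $d^{\,r-1-\alpha}\le2M^{r-1-\alpha}$ because $0\le r-1-\alpha\le1$. This proves (f), which is trivial for $f_1=f_2$. ∎

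**Remark 2.2.** (1) The exponent $r-1$ is optimal for every $p$. On $\mathbb R^2$, the form $\mathcal E(x)=(|x_1|^r+|x_2|^r)^{p/r}$ satisfies (Cla)$_p$ by Clarkson's inequalities for $\ell^r$ [Cla36, Theorem 2]. For $t>0$ we have $\mathcal E((1,t);(0,1))=(1+t^r)^{p/r-1}t^{r-1}$, whereas $\mathcal E((1,0);(0,1))=0$.

(2) Inequality (2.5) also gives the Hölder continuity of the inverse of $f\mapsto\mathcal E(f;\cdot)$, treated separately in [KS, Theorem 3.9]. The left half of (2.1) and the concavity of $x^{p/s}$ yield $\Delta(f,h)\ge\frac{2p}s(2M)^{p-s}\|h\|^s$. Therefore
$$\big(\tfrac12\|f_1-f_2\|\big)^{s-1}\le\tfrac s2\,(2M)^{s-p}\sup_{\|g\|\le1}|\mathcal E(f_1;g)-\mathcal E(f_2;g)|.$$

### 2.3 $p$-Energy measures

*Proof of Theorem 1.2.* The deduction is essentially that of [KS, Section 4]. The uniformity in $A$ follows from (1.1) and $\Gamma\langle f\rangle(A)\le\mathcal E(f)$. The set function $\nu:=\Gamma\langle f;g\rangle$ is finitely additive by its definition, and (e) gives
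$$|\nu(A)|\le\Gamma\langle f\rangle(A)^{1/q}\,\Gamma\langle g\rangle(A)^{1/p}.$$
Thus $\nu(A_n)\to0$ whenever $A_n\downarrow\emptyset$, so $\nu$ is a signed measure.

For simple $\varphi,\psi$, choose a finite measurable partition $\{A_j\}$ that refines a Hahn decomposition of $\nu$ and on whose members $\varphi,\psi$ take constant values $a_j,b_j$. Then
$$\int_X\varphi\psi\,d|\nu|=\sum_ja_jb_j|\nu(A_j)|\le\sum_j\big(a_j^q\,\Gamma\langle f\rangle(A_j)\big)^{1/q}\big(b_j^p\,\Gamma\langle g\rangle(A_j)\big)^{1/p}.$$
Hölder's inequality gives (1.3) in this case, and monotone convergence gives it in general. ∎

## 3 Sharp Hölder regularity of harmonic functions

In this section, $\mathcal F\subseteq\mathbb R^X$ contains the constants and separates the points of a set $X$, and $\mathcal E$ is a $p$-energy form on $\mathcal F$ vanishing exactly on the constants. We assume that $\mathcal F$ is complete modulo constants and that
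$$R(x,y):=\sup\{|u(x)-u(y)|^p:\mathcal E(u)\le1\}<\infty\qquad(x,y\in X).$$
We also assume (Cla)$_p$ and *strong subadditivity*: for $u,v\in\mathcal F$, we have $u\vee v,\,u\wedge v\in\mathcal F$ and
$$\mathcal E(u\vee v)+\mathcal E(u\wedge v)\le\mathcal E(u)+\mathcal E(v).\tag{3.1}$$
Every $p$-resistance form in the sense of [KS] has these properties. Indeed, (3.1) and (Cla)$_p$ are the instances of its defining contraction property for the map $(a,b)\mapsto(a\vee b,a\wedge b)$ and for a multiple of $(a,b)\mapsto(a+b,a-b)$.

For $\emptyset\ne B\subseteq X$, call $h\in\mathcal F$ *harmonic off $B$* if it minimizes $\mathcal E$ among the functions agreeing with it on $B$. By Theorem 1.1, this is equivalent to $\mathcal E(h;\varphi)=0$ for all $\varphi\in\mathcal F$ vanishing on $B$. Set
$$R(x,B):=\sup\{|u(x)|^p:\mathcal E(u)\le1,\ u|_B=0\},\qquad\widehat R:=R^{1/(p-1)}.$$

**Theorem 3.1** (cf. [KS, Theorems 1.6 and 1.10]). *Suppose that $R(x,B)>0$. Let $e$ be the function harmonic off $B\cup\{x\}$ with $e(x)=0$ and $e|_B=1$. Then for every $y\in X$, and every $h$ harmonic off $B$ and bounded on $B$,*
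$$e(y)\le\frac{\widehat R(x,y)}{\widehat R(x,B)},\qquad|h(x)-h(y)|\le\frac{\widehat R(x,y)}{\widehat R(x,B)}\operatorname{osc}_Bh.\tag{3.2}$$
*Moreover, $\widehat R$ is a metric on $X$.*

We first recall two standard facts, with the proofs used in [KS].

**Lemma 3.2.** *Let $\emptyset\ne B\subseteq X$.*

- (a) *Each $u\in\mathcal F$ agrees on $B$ with exactly one function harmonic off $B$.*
- (b) *If $h_1,h_2$ are harmonic off $B$ and $h_1\le h_2$ on $B$, then $h_1\le h_2$ on $X$.*

*Proof.* (a) Let $(u_n)$ be a minimizing sequence. The left half of (2.1), with $f=\frac12(u_n+u_k)$ and $g=\frac12(u_n-u_k)$, shows that it is Cauchy. Normalize its limit to agree with $u$ at one point of $B$. Since $R$ is finite, the limit then agrees with $u$ on all of $B$. The same inequality gives uniqueness.

(b) By minimality, $\mathcal E(h_1\wedge h_2)\ge\mathcal E(h_1)$ and $\mathcal E(h_1\vee h_2)\ge\mathcal E(h_2)$. By (3.1), both are equalities, so $h_1\wedge h_2=h_1$ by uniqueness. ∎

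*Proof of Theorem 3.1.* We have $\mathcal E(e)=1/R(x,B)$ by definition, and $0\le e\le1$ by Lemma 3.2(b). Put $t=e(y)$ and $v=e\wedge t$. For $\lambda\in(0,1)$, the functions $e$ and $(1-\lambda)v+\lambda t$ have minimum $v$ and maximum $e-\lambda v+\lambda t$. Thus (3.1) reads
$$\mathcal E(v)+\mathcal E(e-\lambda v)\le\mathcal E(e)+(1-\lambda)^p\mathcal E(v).$$
Equality holds at $\lambda=0$, so differentiating there gives $\mathcal E(v)\le\mathcal E(e;v)$. Since $v-te$ vanishes on $B\cup\{x\}$, we also have $\mathcal E(e;v)=t\,\mathcal E(e)$. Hence
$$t^p=|v(y)-v(x)|^p\le R(x,y)\,\mathcal E(v)\le t\,\frac{R(x,y)}{R(x,B)},$$
which is the first inequality in (3.2). (Testing a potential against its truncation is a classical device; see [Mur26, Lemma 2.7] for a use on carpet graphs.)

The remaining deductions are those of [KS]. Comparison with constants gives $\inf_Bh\le h(x)\le\sup_Bh$. Hence $|h-h(x)|\le e\cdot\operatorname{osc}_Bh$ on $B\cup\{x\}$, and so on $X$ by Lemma 3.2(b). This gives the second inequality.

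Finally, for $x\ne z$ apply the first inequality to $(x,\{z\})$ and to $(z,\{x\})$. The two potentials sum to $1$, so $\widehat R(x,z)\le\widehat R(x,y)+\widehat R(y,z)$. Symmetry is clear, and $\widehat R(x,z)>0$ because $\mathcal F$ separates points. ∎

## 4 $p$-Walk dimension of Sierpiński carpets and gaskets

### 4.1 A common framework

In this section $p\in(0,\infty)$. Let $P\subset\mathbb R^D$ be a cube for a carpet, and a regular simplex for a gasket. Normalize it to have diameter $1$ and a vertex at $0$. Let $U$ be its interior and $\Lambda$ the lattice generated by its vertices.

In both cases the fractal $K$ is the attractor of maps $f_i(x)=(x+z_i)/l$, $i\in S$, where the $z_i\in\Lambda$ are distinct, $f_i(P)\subset P$ and $N:=\#S<l^D$. We use only the following further properties.

- **(K1)** For each vertex $a$ of $P$, the map $x\mapsto a+(x-a)/l$ is one of the $f_i$. In particular, $K$ contains the vertices of $P$.
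- **(K2)** Every isometry of $P$ permutes the sets $f_i(P)$.
- **(K3)** If $0\ne z\in\Lambda$ and $P+z$ meets $P$, then these two sets have a common vertex and disjoint interiors.

For carpets, (K1) and (K2) follow from the symmetry and border axioms in [KS, Definition 9.2], and (K3) is clear. For the gasket, the $z_i$ are the sums of $l-1$ vertices of $P$, repetitions allowed, which gives (K1) and (K2). For (K3), note that in barycentric coordinates $z$ is an integer vector and a difference of two probability vectors. So $z$ is a difference of two vertices, and $P\cap(P+z)$ is a single vertex.

For $w=w_1\cdots w_n\in W_n:=S^n$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $P_w=f_w(P)$. Make $W_n$ a graph by joining distinct $v,w$ when $f_v(K)\cap f_w(K)\ne\emptyset$. By (K1) and (K3), this happens exactly when $P_v\cap P_w\ne\emptyset$.

Fix an integer $M_*\ge1$. For $w\in W_j$, consider the functions $F\colon W_{j+n}\to\mathbb R$ that equal $1$ on the words beginning with $w$, and $0$ on the words beginning with any $w'\in W_j$ at graph distance greater than $M_*$ from $w$. Let $c_n(w)$ be the infimum of $\sum|F(v)-F(v')|^p$ over such $F$, the sum running over the edges of $W_{j+n}$. Let $c_n:=\sup_{j,w}c_n(w)$. As in [KS, Remark 8.13 and Definition 8.18], the *$p$-walk dimension* is defined by
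$$d_{\mathrm w,p}:=\frac{\log(N\sigma_p)}{\log l},\qquad\sigma_p:=\lim_{n\to\infty}c_n^{-1/n}.$$
The limit exists by the submultiplicativity in [Kig23, Theorem 2.23], which enters only to make this definition meaningful.

Let $m$ be the unique Borel probability measure on $K$ with $m=N^{-1}\sum_im\circ f_i^{-1}$ [Hut81].

### 4.2 Lowering the energy of smooth functions

The idea is to improve a nearly affine function by a compactly supported corrector, as in homogenization theory, and to repeat this at every scale. A local perturbation of a non-harmonic function also underlies [Kaj23]. There it is carried out within the limiting Dirichlet form.

**Lemma 4.1.** *There is a linear map $\mathbb R^D\ni\xi\mapsto\psi_\xi\in C_c^\infty(U)$ with $\int\nabla\psi_\xi\,dm=\xi$.*

*Proof.* It suffices to show that the subspace $L:=\{\int\nabla\psi\,dm:\psi\in C_c^\infty(U)\}$ equals $\mathbb R^D$. By (K2), conjugation by an isometry of $P$ permutes the $f_i$, so $m$ is invariant under these isometries. Hence $L$ is invariant under their linear parts. These act irreducibly, being the signed permutation matrices or the standard representation of the symmetric group on $D+1$ letters. So $L$ is $\mathbb R^D$ or $\{0\}$.

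If $L=\{0\}$, then the distributional gradient of $m$ vanishes on $U$, and $m|_U$ is a multiple of Lebesgue measure. As $N<l^D$, the set $K$ is Lebesgue null, so $m(U)=0$.

Now let $f_w$ be the composition of all the maps in (K1). Each $f_w(x)$ with $x\in P$ is a convex combination giving positive weight to every vertex. Thus $P_w\subset U$ and $m(U)\ge m(P_w)>0$, a contradiction. ∎

**Proposition 4.2.** *There are $k\in\mathbb N$ and $\rho\in(0,1)$ with the following property. For each $u\in C^\infty(\mathbb R^D)$ there are $C_u<\infty$ and functions $u_n\in u+C_c^\infty(U)$, $n\in k\mathbb N$, such that*
$$N^{-n}\sum_{w\in W_n}(\operatorname{osc}_{P_w}u_n)^p\le C_u\,(\rho/l)^{np}.$$

*Proof.* By Jensen's inequality, the case $p=1$ implies the case $p<1$, so let $p\ge1$. Using the operator norm of the Hessian, put
$$a(u):=\Big(\int|\nabla u|^p\,dm\Big)^{1/p},\qquad b(u):=\max_P|\nabla^2u|,\qquad[u]:=a(u)+2b(u).$$
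The mean gradient $\xi(u):=\int\nabla u\,dm$ satisfies $|\xi(u)|\le a(u)$, and $|\nabla u-\xi(u)|\le b(u)$ on $P$. In particular, $\operatorname{osc}_Pu\le[u]$. For $w\in W_n$ set $T_wu:=l^n\,u\circ f_w$. Then
$$N^{-n}\sum_{w\in W_n}a(T_wu)^p=a(u)^p,\qquad b(T_wu)\le l^{-n}b(u).\tag{4.1}$$

*One step.* By Lemma 4.1 and Taylor's formula,
$$\int|\xi-\varepsilon\nabla\psi_\xi|^p\,dm=1-p\varepsilon+O(\varepsilon^2)\qquad(\varepsilon\downarrow0),$$
uniformly over $|\xi|=1$. So we can fix $\varepsilon>0$ and $\kappa\in(0,1)$ such that $\int|\xi-\varepsilon\nabla\psi_\xi|^p\,dm\le\kappa^p|\xi|^p$ for all $\xi\in\mathbb R^D$. The function $v:=u-\varepsilon\psi_{\xi(u)}$ then satisfies
$$a(v)\le\kappa\,a(u)+b(u),\qquad b(v)\le b(u)+c\,a(u),$$
with $c$ independent of $u$. Choose $k$ so large that $\theta:=(\kappa+2c\,l^{-k})\vee(\frac12+l^{-k})<1$. By Minkowski's inequality and (4.1),
$$\Big(N^{-k}\sum_{w\in W_k}[T_wv]^p\Big)^{1/p}\le a(v)+2l^{-k}b(v)\le\theta\,[u].\tag{4.2}$$

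*Iteration.* Set $u_0=u$. Given $u_n$, apply the step above to each $T_wu_n$, $w\in W_n$, and call the correction $\varphi_w\in C_c^\infty(U)$. Define
$$u_{n+k}:=u_n+l^{-n}\sum_{w\in W_n}\varphi_w\circ f_w^{-1}.$$
The sets $f_w(U)\subset U$ are open and pairwise disjoint, so $T_wu_{n+k}=T_wu_n+\varphi_w$ on $P$. Since $T_\tau T_w=T_{w\tau}$, induction using (4.2) gives
$$N^{-n}\sum_{w\in W_n}[T_wu_n]^p\le\theta^{pn/k}[u]^p\qquad(n\in k\mathbb N).$$
As $\operatorname{osc}_{P_w}u_n\le l^{-n}[T_wu_n]$, the claim holds with $\rho=\theta^{1/k}$. ∎

### 4.3 Proof of Theorem 1.3

Let $Z$ be the finite set of $z\in\Lambda\setminus\{0\}$ for which $P+z$ meets $P$. Choose $\chi\in C_c^\infty(\mathbb R^D)$ equal to $1$ on $P$ and to $0$ on $P+z$ for all $z\in\Lambda\setminus(Z\cup\{0\})$.

For $n\in k\mathbb N$, modify $\chi$ inside each $U+z$, $z\in Z$, by applying Proposition 4.2 to $\chi(\cdot+z)$. By (K3), these modifications do not interact and do not affect any other lattice translate of $P$. The resulting function $\chi_n$ satisfies
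$$\sum_{z\in\Lambda}\sum_{\tau\in W_n}(\operatorname{osc}_{z+P_\tau}\chi_n)^p\le C\,N^n(\rho/l)^{np},\tag{4.3}$$
with $C$ independent of $n$.

Given $w\in W_j$, define $F(v):=\chi_n(f_w^{-1}(f_v(0)))$ for $v\in W_{j+n}$. The maps $f_w^{-1}\circ f_{w'}$, $w'\in W_j$, are translations by distinct elements of $\Lambda$. That element is $0$ when $w'=w$, and it lies in $Z$ exactly when $w'$ is adjacent to $w$. Hence $F$ is admissible for $c_n(w)$, and the sets $f_w^{-1}(P_v)$ are distinct members of the family in (4.3).

Let $o(v)$ be the oscillation of $\chi_n$ on $f_w^{-1}(P_v)$. If $v,v'$ are adjacent, then $P_v$ meets $P_{v'}$, so $|F(v)-F(v')|\le o(v)+o(v')$. Every word has at most $\#Z$ neighbors, so (4.3) yields
$$c_n\le2^p(\#Z)\,C\,N^n(\rho/l)^{np}\qquad(n\in k\mathbb N).$$
Therefore $N\sigma_p\ge(l/\rho)^p>l^p$, which means $d_{\mathrm w,p}>p$. ∎
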